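\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\overline X}

\title{\Large\bf Dynamics of adaptation between two patches:\\ the time-dependent Hamilton-Jacobi limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stationary states of a trait-structured population living in two patches are described, for small mutations, by a Hamilton-Jacobi equation with an effective Hamiltonian. Does this Hamiltonian also govern the dynamics? Can the population sizes oscillate rapidly when many traits coexist? Is the final state unique?

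We derive the time-dependent Hamilton-Jacobi equation for growth rates of the form $r_i(x)-g_i(I)$, in any dimension and without concavity, symmetry or a bound on the number of dominant traits. The population sizes converge strongly. At each time they solve an explicit minimization problem, and in large time they tend to a unique value, which is also the limit of all stationary solutions. The main tool is a Lyapunov functional for arbitrarily many types competing in two patches. Counterexamples show that the result fails for three patches and for general monotone growth rates, and that the extraction of a subsequence cannot be avoided.
\end{abstract}

\noindent{\bf Key-Words:} Structured populations, migration, Hamilton-Jacobi equation with constraint, Lyapunov functional, Dirac concentrations

\noindent{\bf AMS Class. No:} 35B25, 35F21, 35K57, 92D15

\section{Introduction}

A population that mutates slightly and migrates between two habitats concentrates, at equilibrium, on the traits that maximize an effective fitness. This was proved by Mirrahimi \cite{M13}. Does the same fitness drive the population before it reaches equilibrium? Do the stationary solutions describe its behavior in large time? These questions were explored numerically in \cite[Section 7]{M13}, and their analysis was left open.

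Let $X\subset\R^d$ be an open ball. The densities $n_\ep=(n_{\ep,1},n_{\ep,2})$ in the two patches solve
\begin{equation}\label{main}
\ep\partial_t n_\ep-\ep^2\Delta n_\ep=\A(x,I_\ep(t))\,n_\ep\quad\text{in }(0,\infty)\times X,
\qquad I_\ep(t)=\int_X\psi(x)\,n_\ep(t,x)\,dx\in\R^2,
\end{equation}
with Neumann boundary conditions, where
$$
\A(x,I)=\begin{pmatrix}R_1(x,I_1)-\nu_1&\nu_2\\ \nu_1&R_2(x,I_2)-\nu_2\end{pmatrix}.
$$
Here $R_i$ is the growth rate in patch $i$ and $\nu_i$ is the emigration rate. The effective fitness $H(x,I)$ is the largest eigenvalue of $\A(x,I)$. We consider positive classical solutions and set $u_{\ep,i}=\ep\ln n_{\ep,i}$. The main theorem of \cite{M13} concerns stationary solutions. It states that, along subsequences, $I_\ep\to I$ and both $u_{\ep,i}$ converge to a solution of $-|\nabla u|^2=H(x,I)$ with $\max u=0$.

For quadratic growth rates in dimension one, the stationary limit was later identified and shown to be unique \cite{M17}. Stationary solutions with nonlocal dispersion are studied in \cite{LM}. For the evolution problem with competition, persistence and extinction of symmetric solutions at fixed mutation rate are treated in \cite{HLR}. The time-dependent limit $\ep\to0$ is well understood in a single habitat \cite{DJMP,PB,BMP}, where the limit is also unique \cite{MR,CL}. Two works are closest to ours. Champagnat and Jabin \cite{CJ} treat several resources without space, using the symmetric structure of their competition term. Lam, Lou and Perthame \cite{LLP} treat a spatial model for the evolution of dispersal, under convexity assumptions that keep the population monomorphic. Neither feature is available in \eqref{main}. The difficulty is that $I_\ep$ might oscillate on the time scale $\ep$, in which case the growth of a trait would no longer be given by an eigenvalue of $\A$.

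We assume that $\nu_1,\nu_2>0$, that $\psi\in C(\X)$ is positive, and that
\begin{equation}\label{as:R}
R_i(x,I)=r_i(x)-g_i(I),\qquad r_i\in C^1(\X),\quad g_i\in C^1([0,\infty)),\quad g_i'>0,\quad g_i(\infty)=\infty .
\end{equation}
The initial data are continuous and satisfy
\begin{equation}\label{as:in}
\sup_\ep\int_X(n_{\ep,1}+n_{\ep,2})(0,x)\,dx<\infty,\qquad u_{\ep,i}(0,\cdot)\to u^0_i\ \text{ uniformly on }\X .
\end{equation}
We put $u^0=\max(u_1^0,u_2^0)$. The population is called \emph{viable} if $H(x,0)>0$ at some zero $x$ of $u^0$.

The limit is described by the function
$$
F(I)=\nu_1\int_0^{I_1}s^2g_1'(s)\,ds+\nu_2\int_0^{I_2}s^2g_2'(s)\,ds .
$$
For a compact, possibly empty, set $K\subset\X$ we define
\begin{equation}\label{def:I}
\I(K)=\operatorname{argmin}\big\{F(J)\ :\ J\in[0,\infty)^2,\ \ H(x,J)\le0\ \text{ for all }x\in K\big\}.
\end{equation}
The minimizer exists and is unique by Lemma \ref{lem:ess}. An \emph{equilibrium} is a pair $n$ of finite nonnegative measures on $\X$ such that $\A(x,I)n=0$, where $I=\int\psi\,dn$.

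\begin{theorem}\label{thm:main}
Assume \eqref{as:R}--\eqref{as:in}. Every sequence $\ep\to0$ has a subsequence along which $I_\ep\to I$ almost everywhere and in $L^p_{\rm loc}([0,\infty))$, $p<\infty$, and both $u_{\ep,i}$ converge locally uniformly in $(0,\infty)\times\X$ to a solution $u\in C([0,\infty)\times\X)$ of
\begin{equation}\label{HJ}
\begin{cases}
\partial_tu-|\nabla u|^2=H(x,I(t)),\qquad u(0,\cdot)=u^0,\qquad u\le0,\\[2pt]
I(t)=\I(\Omega(t)),\qquad \Omega(t)=\{x\in\X: u(t,x)=0\}.
\end{cases}
\end{equation}
For almost every $t$, all weak limit points of $n_\ep(t,\cdot)$ are equilibria supported in $\Omega(t)\cap\{H(\cdot,I(t))=0\}$. If the population is viable, then $\max_xu(t,x)=0$ for all $t$.
\end{theorem}

The equation and its boundary condition are understood in the variational sense:
\begin{equation}\label{var}
u(t,x)=\max_{\gamma\in H^1([0,t];\X),\ \gamma(t)=x}\Big\{u^0(\gamma(0))+\int_0^t\Big(H(\gamma(s),I(s))-\frac{|\dot\gamma(s)|^2}4\Big)ds\Big\}.
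\end{equation}
By dynamic programming, $u$ is then a viscosity solution in $(0,\infty)\times X$ in the usual sense for measurable $I$. That is, with $\Sigma=\int_0^tH(x,I(s))\,ds$, the function $v=u-\Sigma$ is a viscosity solution of $\partial_tv=|\nabla v+\nabla\Sigma|^2$.

The second result connects the dynamics with the stationary problem.

\begin{theorem}\label{thm:as}
Assume \eqref{as:R} and let $I^*=\I(\X)$.
\begin{itemize}
\item[(i)] For every limit in Theorem \ref{thm:main}, $t\mapsto F(I(t))$ is nondecreasing. The function $I$ is right-continuous, has at most countably many discontinuities, and satisfies $|I(t)-I^*|\le Ct^{-1/2}$.
\item[(ii)] Under \eqref{as:in}, for any $T_\ep\to\infty$ we have $\frac1{T_\ep}\int_0^{T_\ep}|I_\ep(t)-I^*|\,dt\to0$ as $\ep\to0$.
\item[(iii)] For any family of positive stationary solutions of \eqref{main}, $I_\ep\to I^*$ as $\ep\to0$.
\end{itemize}
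\end{theorem}

No subsequence is needed in (ii) and (iii). Thus (iii) identifies the Hamiltonian in the theorem of \cite{M13}, and extends the uniqueness of the limiting population sizes in \cite{M17} to arbitrary $r_i$ and $d$. In the dimorphic simulation of \cite{M13}, where $R_{1,2}=3-(x\pm1)^2-I$ and $\nu_i=1$, formula \eqref{def:I} gives $I^*=(9/4,9/4)$, and $H(\cdot,I^*)$ vanishes at $\pm\sqrt3/2$. These are the values observed there.

The stationary theory of \cite{M13} allows any number of patches and general growth rates decreasing in $I$. One would like Theorem \ref{thm:main} in that generality, and with a unique limit as in one habitat. All three extensions are false.

\begin{theorem}\label{thm:sharp}
There are examples with smooth coefficients, $\psi=1$, and initial data as in \eqref{as:in}, of each of the following kinds.
\begin{itemize}
\item[(i)] There are two patches, $R_i=r_i(x)-I$, the population is viable, and two subsequences converge to different solutions of \eqref{HJ} with the same smooth $u^0$.
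\item[(ii)] There are two patches, $R_i(x,0)=1$, $-C\le\partial_IR_i\le-1/C$, and no subsequence of $(I_\ep)$ converges almost everywhere.
\item[(iii)] There are three patches, $R_i=r_i(x)-\delta I$ with $\delta>0$, and no subsequence of $(I_\ep)$ converges almost everywhere.
\end{itemize}
\end{theorem}

Uniqueness does hold under concavity assumptions (Proposition \ref{prop:uniq}). We do not prove convergence as $t\to\infty$ at fixed $\ep$. The example in (iii) uses circular migration, and we leave open the case of symmetric migration between three or more patches.

The main new ingredient is the Lyapunov functional of Proposition \ref{prop:lyap}. Its construction starts, like the BV estimate of \cite{PB}, by differentiating the population size twice in time. Cubic expressions similar to $F$ are familiar from competition between two species \cite{HN,CSSW}, where convergence follows from a comparison principle that is lost with three species. The idea of determining $I(t)$ from the zero set of $u$ comes from \cite{CJ}. The use of the Feynman-Kac formula to reach \eqref{var} follows Champagnat and Henry \cite{CH}.

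Section \ref{sec:reg} contains the Lyapunov functional and the regularity in time that it provides. Section \ref{sec:eq} studies equilibria. Theorems \ref{thm:main} and \ref{thm:as} are proved in Sections \ref{sec:HJ} and \ref{sec:as}. Section \ref{sec:ex} deals with uniqueness, and Section \ref{sec:ext} with general growth rates and three patches.

\section{Regularity results}\label{sec:reg}

The masses $\rho_i=\int n_{\ep,i}$ satisfy
$$\ep\frac d{dt}(\rho_1+\rho_2)\le\sum_i\rho_i\big(\max r_i-g_i(\rho_i\min\psi)\big),$$
and the right side is negative when $\rho_1+\rho_2$ is large. Hence the total mass is bounded by a constant $M$, uniformly in $t$ and $\ep$. The same argument bounds the mass of all stationary solutions and all equilibria, and we take $M$ large enough to cover them. This section uses only \eqref{as:R} and this bound.

Put $m=\sqrt{\nu_1\nu_2}$. Let $(1,q(x,I))$ be the positive eigenvector of $\A(x,I)$, and let $\Theta=\ln(q\sqrt{\nu_2/\nu_1})$. Then
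$$H=R_1-\nu_1+me^{\Theta}=R_2-\nu_2+me^{-\Theta}.$$
Let $z$ be a nonzero nonnegative solution of $z'=\A(x(\tau),I(\tau))z$ with $I$ bounded. Then $\theta=\ln\big(\sqrt{\nu_2}\,z_2/(\sqrt{\nu_1}\,z_1)\big)$ satisfies
\begin{equation}\label{ric}
\theta'=2m(\sinh\Theta-\sinh\theta),\qquad z_1'/z_1=H+m(e^\theta-e^\Theta).
\end{equation}
Since $1/\sinh$ is integrable at infinity, $|\theta|\le C$ after one unit of time, whatever the initial value. The difference of two solutions of the first equation decays at least like $e^{-2m\tau}$. So does the distance from $\theta$ to any interval containing the values of $\Theta$. In particular, when the coefficients are defined on $\R$, exactly one solution $\theta$ is bounded on $\R$.

We need an elementary inequality.

\begin{lemma}\label{lem:el}
Let $0<y\le a$, $c\in\R$, $P^2+S^2=1$, $S>0$ and $y_0=\sqrt{(a^2-c^2)_+}$. Then
$$\Big(\frac{y^2-y_0^2}{2a}\Big)^2\le(c-aP)^2+\Big(1+\frac{2y}{aS}\Big)(y-aS)^2 .$$
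\end{lemma}

\begin{proof}
By scaling we take $a=1$. Replacing $c$ by the nearest point of $[-1,1]$ leaves the left side unchanged and does not increase the right side. So assume $|c|\le1$. The left side is then $e^2$, where
$$2e=c^2+y^2-1=(c-P)(c+P)+(y-S)(y+S).$$
If $e\le0$, then $|e|\le1-\sqrt{c^2+y^2}$, which is the distance from $(c,y)$ to the unit circle. If $e>0$ and $y\le S$, then $e\le|c-P|$. The inequality holds in both cases.

Now let $e>0$ and $y>S$, so that $1+2y/S\ge3$. If $y\ge\sqrt2S$, then
$$e\le y/2\le\sqrt3\,(1-2^{-1/2})\,y\le\sqrt3\,(y-S).$$
If $y<\sqrt2S$, then $(y+S)^2\le6S^2$, so $(c+P)^2+\frac13(y+S)^2\le2+2P^2+2S^2=4$. The Cauchy-Schwarz inequality gives $e^2\le(c-P)^2+3(y-S)^2$.
\end{proof}

On the time scale $\ep$ the mutations disappear, and \eqref{main} becomes
\begin{equation}\label{fast}
\partial_\tau n=\A(x,I(\tau))\,n,\qquad I(\tau)=\int\psi\,dn(\tau).
\end{equation}
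An \emph{entire solution} is a weak solution of \eqref{fast}, defined for all $\tau\in\R$, whose values are pairs of nonnegative measures on $\X$ of total mass at most $M$.

\begin{proposition}\label{prop:lyap}
There is a constant $C_0$ such that every entire solution satisfies $\int_\R|I'(\tau)|^2d\tau\le C_0$. If $I$ is constant, then $n$ is independent of $\tau$ and is an equilibrium.
\end{proposition}

\begin{proof}
{\bf Reduction to densities.} The measure $n(\tau)$ is obtained by multiplying $n(\tau_0)$ by the fundamental matrix of $z'=\A(x,I(\tau))z$. Letting $\tau_0\to-\infty$ and using the properties of \eqref{ric}, we get $\sqrt{\nu_2}\,n_2=e^{\theta(\tau,x)}\sqrt{\nu_1}\,n_1$, where $\theta(\cdot,x)$ is the bounded solution of \eqref{ric}. If $I$ is constant, then $\theta=\Theta$ and $n(\tau)=e^{\tau H(x,I)}n(0)$. The mass bound on $\R$ then forces $H=0$ on the support, which proves the last assertion.

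In general, let $\mu=\psi n_1(0)$ and write $\sqrt{\nu_i}\,\psi n_i(\tau)=p_i(\tau,x)\mu$. The $p_i$ are positive, continuous, and of class $C^2$ in $\tau$, with $p_2=e^\theta p_1$. Put $N_i=\int p_i\,d\mu=\sqrt{\nu_i}\,I_i$ and $E_i=g_i(I_i)$. The rates $G_i=p_i'/p_i$ are
$$G_1=r_1-\nu_1-E_1+me^{\theta},\qquad G_2=r_2-\nu_2-E_2+me^{-\theta}.$$
Therefore
$$p_1''=p_1G_1^2-E_1'p_1+mp_2\theta',\qquad p_2''=p_2G_2^2-E_2'p_2-mp_1\theta'.$$
We multiply by $N_1$ and $N_2$, integrate and add. Since $\frac d{d\tau}F(I)=\sum_iN_i^2E_i'$, we obtain after symmetrization
\begin{equation}\label{id}
\frac d{d\tau}\big(F(I)+N\cdot N'\big)=|N'|^2+\iint Q\,d\mu(x)\,d\mu(\tilde x),
\end{equation}
where a tilde denotes evaluation at $\tilde x$ and
$$Q=\frac12\sum_ip_i\tilde p_i(G_i^2+\tilde G_i^2)+\frac m2(\tilde p_1p_2-\tilde p_2p_1)(\theta-\tilde\theta)'.$$
We show that, for each pair of traits, $Q$ is nonnegative up to a time derivative.

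{\bf Computation for a pair of traits.} Fix $x,\tilde x$ and define constants $a,c$ by
$$\tfrac12(r_1-\tilde r_1)=c-a,\qquad\tfrac12(r_2-\tilde r_2)=c+a .$$
Set
$$w_i=\sqrt{p_i\tilde p_i},\qquad w=\varrho(\cos\varphi,\sin\varphi),\qquad \eta=\tfrac12(\theta-\tilde\theta),\qquad y=m\sinh\eta,$$
and $P=\cos2\varphi$, $S=\sin2\varphi\in(0,1]$. The half differences $d_i=\frac12(G_i-\tilde G_i)$ are
$$d_1=c-a+y\tan\varphi,\qquad d_2=c+a-y\cot\varphi .$$
It follows that
\begin{equation}\label{eta}
\eta'=d_2-d_1=\frac2S(aS-y),\qquad d_1\cos^2\varphi+d_2\sin^2\varphi=c-aP,
\end{equation}
and hence $\sum_iw_i^2d_i^2=\varrho^2[(c-aP)^2+(aS-y)^2]$. Moreover $\frac12(G_i^2+\tilde G_i^2)=(w_i'/w_i)^2+d_i^2$ and $\tilde p_1p_2-\tilde p_2p_1=\varrho^2S\sinh\eta$. Thus
\begin{equation}\label{Q}
Q=|w'|^2+\varrho^2\big[(c-aP)^2+(aS-y)^2+Sy\,\eta'\big].
\end{equation}
If $a=0$, then $\Theta=\tilde\Theta$, so $\eta=0$ and $Q\ge0$. Exchanging $x$ and $\tilde x$ preserves $Q$ and changes the sign of $a$. It remains to consider $a>0$.

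In that case $0<y\le a$ at all times. Indeed, \eqref{eta} gives $\eta'\ge2a$ when $y\le0$, and $\eta'\le2(a-y)$ when $y>a$. Either situation would make $\eta$ unbounded as $\tau\to-\infty$.

{\bf The corrector.} For $a>0$, define $\eta_0$ by $m\sinh\eta_0=y_0=\sqrt{(a^2-c^2)_+}$, and let
$$f=-\frac1a\int_{\eta_0}^{\eta}m^2\sinh^2\zeta\,d\zeta .$$
Then $f'=-y^2\eta'/a$. Since $\sinh\le\cosh$, we also have $|f|\le|y^2-y_0^2|/(2a)\le a/2$. By \eqref{eta},
$$Sy\,\eta'+f'=\frac{2y}{aS}(aS-y)^2 .$$
Using \eqref{Q}, the inequality $|w'|^2+2\varrho\varrho'f\ge-\varrho^2f^2$ and Lemma \ref{lem:el}, we find
$$Q+(\varrho^2f)'\ge\varrho^2\Big[(c-aP)^2+\Big(1+\frac{2y}{aS}\Big)(aS-y)^2-f^2\Big]\ge0 .$$
We insert this in \eqref{id}. The functional
$$\mathcal L=F(I)+N\cdot N'+2\iint_{\{a>0\}}\varrho^2f\,d\mu(x)\,d\mu(\tilde x)$$
therefore satisfies $\mathcal L(\tau_2)-\mathcal L(\tau_1)\ge\int_{\tau_1}^{\tau_2}|N'|^2d\tau$ for $\tau_1<\tau_2$. Since $\iint\varrho^2\,d\mu\,d\mu=|N|^2$, it is bounded in terms of $M$ and the coefficients. This proves the proposition.
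\end{proof}

We deduce that $n_\ep$ stays near an equilibrium at most times. Fix a metric $\mathrm d$ for weak convergence on the compact set of pairs of nonnegative measures of total mass at most $M$. For $A\ge0$ let
$$e_\ep^A(t)=\inf_{\bar n\text{ equilibrium}}\ \sup_{0\le\tau\le A}\mathrm d\big(n_\ep(t+\ep\tau),\bar n\big).$$

\begin{proposition}\label{prop:slow}
For every $A\ge0$, $\ \sup_{t_0\ge0}\int_{t_0}^{t_0+1}e_\ep^A(t)\,dt\to0$ as $\ep\to0$.
\end{proposition}

\begin{proof}
Let $\ep\to0$ and $t_\ep\ge\sqrt\ep$. We test \eqref{main} against $C^2$ functions satisfying the Neumann condition, which are dense in $C(\X)$. By the Arzel\`a-Ascoli theorem, a subsequence of $n_\ep(t_\ep+\ep\,\cdot)$ converges, locally uniformly for $\mathrm d$, to an entire solution. The functions $V_\ep=\int\psi\,\A(x,I_\ep)n_\ep\,dx$ are uniformly bounded, and along this subsequence $V_\ep(t_\ep+\ep\,\cdot)\to I'$ locally uniformly.

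Fix $L>0$. This compactness and Proposition \ref{prop:lyap} show that, for small $\ep$,
$$\int_t^{t+L\ep}|V_\ep|^2ds\le(C_0+1)\ep\qquad\text{for all }t\ge\sqrt\ep .$$
Summing over consecutive intervals, and letting $\ep\to0$ and then $L\to\infty$, we get
\begin{equation}\label{V}
\sup_{t_0\ge0}\int_{t_0}^{t_0+1}|V_\ep|^2ds\to0 .
\end{equation}
Given $\delta>0$, there is $L$ such that the conditions
$$\ep\le1/L,\qquad t\ge\sqrt\ep,\qquad\int_{-L}^L|V_\ep(t+\ep\tau)|^2\mathbf 1_{\{t+\ep\tau\ge0\}}\,d\tau\le1/L$$
imply $e_\ep^A(t)\le\delta$. Otherwise we would obtain an entire solution with constant $I$ that is not an equilibrium. By \eqref{V} and Chebyshev's inequality, the times in $[t_0,t_0+1]$ at which these conditions fail have measure tending to $0$, uniformly in $t_0$. Since $e_\ep^A$ is bounded, the result follows.
\end{proof}

\section{A variational principle for the equilibria}\label{sec:eq}

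For compact $K\subset\X$, let $\E(K)$ be the set of values $I=\int\psi\,dn$ of the equilibria supported in $K$. It is compact and contains $0$. By the Perron-Frobenius theorem, an equilibrium satisfies $n_2=q(\cdot,I)n_1$, and $H(\cdot,I)=0$ on its support. Define
$$\B(J,I)=\sum_i\nu_i\int_{I_i}^{J_i}(s^2-I_i^2)g_i'(s)\,ds .$$
On bounded subsets of $[0,\infty)^2$ we have, with $c>0$,
\begin{equation}\label{B}
\B(J,I)\ge c\sum_i(I_i+J_i)(I_i-J_i)^2 .
\end{equation}

\begin{lemma}\label{lem:mu}
For every $I\in\E(K)$ there is a finite nonnegative measure $\mu_I$ on $K$ such that
\begin{equation}\label{mu}
\int H(x,J)\,d\mu_I(x)\ge F(I)-F(J)+\B(J,I)\qquad\text{for all }J\in[0,\infty)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The right side equals $\sum_i\nu_iI_i^2(g_i(I_i)-g_i(J_i))$. If $I=0$ we take $\mu_I=0$. Otherwise $I_2/I_1$ is an average of $q(\cdot,I)$ over the support of the equilibrium. So this support contains points $x_\pm$ such that $q_\pm=q(x_\pm,I)$ satisfy $q_-\le I_2/I_1\le q_+$. We can then write
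$$(I_1^2,I_2^2)=\lambda_-(1,q_-^2)+\lambda_+(1,q_+^2),\qquad\lambda_\pm\ge0 .$$
The matrix $\mathrm{diag}(\nu_1,\nu_2)\A$ is symmetric, and $\A(x_\pm,I)$ annihilates $(1,q_\pm)$. The Rayleigh quotient of $\A(x_\pm,J)$ at this vector gives
$$(\nu_1+\nu_2q_\pm^2)H(x_\pm,J)\ge\nu_1\big(g_1(I_1)-g_1(J_1)\big)+\nu_2q_\pm^2\big(g_2(I_2)-g_2(J_2)\big).$$
We take $\mu_I=\sum_\pm\lambda_\pm(\nu_1+\nu_2q_\pm^2)\delta_{x_\pm}$.
\end{proof}

\begin{lemma}\label{lem:ess}
(i) Problem \eqref{def:I} has a unique minimizer. It is the only $I\in\E(K)$ with $H(\cdot,I)\le0$ on $K$, and
\begin{equation}\label{max}
F(\I(K))\ge F(J)+\B(\I(K),J)\qquad\text{for all }J\in\E(K).
\end{equation}
(ii) Let $\sigma$ be a probability measure on $\E(K)$ such that $\int H(x,J)\,d\sigma(J)\le0$ for all $x\in K$. Then $\sigma=\delta_{\I(K)}$.
\end{lemma}

\begin{proof}
(i) We first find $I\in\E(K)$ with $H(\cdot,I)\le0$ on $K$. If $H(\cdot,0)\le0$ on $K$, we take $I=0$. Otherwise we use that $H$ is strictly decreasing in each $I_i$ and that $H\le\max_iR_i$. For each $k>0$ there is then a unique point $J(k)$ of the ray $J_2=kJ_1$ with $\max_KH(\cdot,J(k))=0$. It depends continuously on $k$, and $\min_iJ_i(k)\le C$.

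Let $K_k=\{x\in K:H(x,J(k))=0\}$. On this set $\nu_2q=\nu_1-R_1$ and $\nu_1/q=\nu_2-R_2$. Hence $q\le C$ on $K_k$ when $k\ge1$, and $q\ge1/C$ on $K_k$ when $k\le1$. The two sets
$$\{k:\min_{K_k}q(\cdot,J(k))\le k\},\qquad\{k:\max_{K_k}q(\cdot,J(k))\ge k\}$$
are therefore nonempty. They are closed and cover $(0,\infty)$, so they have a common point $k$. Then $J(k)$ is a nonnegative combination of two vectors $(1,q(x_\pm,J(k)))$ with $x_\pm\in K_k$. This means that $I=J(k)\in\E(K)$.

For any such $I$, \eqref{mu} gives $F(J)\ge F(I)+\B(J,I)$ whenever $J$ is admissible in \eqref{def:I}. So $I$ is the unique minimizer. Inequality \eqref{max} is \eqref{mu} for the measure $\mu_J$, evaluated at $\I(K)$.

(ii) Integrate \eqref{mu}, with $I=\I(K)$, against $\sigma$. By \eqref{max} we get $\int\B(J,\I(K))\,d\sigma(J)\le0$, and \eqref{B} concludes the proof.
\end{proof}

\section{Convergence to the Hamilton-Jacobi equation}\label{sec:HJ}

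We first show that $H$ is the growth rate along any continuous path of traits.

\begin{lemma}\label{lem:path}
Assume \eqref{as:R} and the mass bound, and fix a modulus of continuity. There are numbers $\delta_\ep\to0$ with the following property. If $t\ge\ep$, $\gamma:[0,t]\to\X$ has this modulus, and $z$ is a positive solution of
\begin{equation}\label{z}
\ep\dot z=\A(\gamma(s),I_\ep(s))\,z,
\end{equation}
then, for $i=1,2$,
$$\Big|\ep\ln z_i(t)-\ep\ln\max_jz_j(0)-\int_0^tH(\gamma(s),I_\ep(s))\,ds\Big|\le(1+t)\delta_\ep .$$
\end{lemma}

\begin{proof}
Write $\Theta_\ep(s)=\Theta(\gamma(s),I_\ep(s))$. For $s\ge\ep$ we have $|\theta(s)|\le C$, and $z_i(\ep)$ is comparable to $\max_jz_j(0)$. By \eqref{ric}, the left side is therefore at most $C\ep+C\int_\ep^t|\theta-\Theta_\ep|\,ds$. For $s\ge(A+1)\ep$, the contraction property of \eqref{ric} gives
$$|\theta(s)-\Theta_\ep(s)|\le Ce^{-2mA}+\operatorname*{osc}_{[s-A\ep,s]}\Theta_\ep .$$
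By Proposition \ref{prop:slow} and the continuity of $\gamma$, the integral of the last term over a unit interval tends to $0$, uniformly in the interval and in $\gamma$. We let $\ep\to0$ and then $A\to\infty$.
\end{proof}

We use two classical facts. The Skorokhod map $\Gamma$, which reflects a path normally at $\partial X$, is continuous for the uniform norm. It fixes paths in $\X$, maps $H^1$ into $H^1$, and satisfies $|(\Gamma w)'|\le|w'|$ almost everywhere \cite{T,LS}. Next, let $W$ be a Brownian motion on $[0,T]$, and let $\Phi_\ep$ be uniformly bounded measurable functionals such that $\Phi_\ep(w_\ep)\to\Phi(w)$ whenever $w_\ep\to w$ uniformly. The theorems of Schilder and Varadhan \cite{V} give
\begin{equation}\label{lap}
\ep\ln\mathbb E\exp\big(\Phi_\ep(\sqrt{2\ep}\,W)/\ep\big)\longrightarrow\sup_{w\in H^1,\ w(0)=0}\Big\{\Phi(w)-\frac14\int_0^T|\dot w|^2\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
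We extract a subsequence along which $e^0_\ep\to0$ almost everywhere and $I_\ep$ generates a Young measure $(\sigma_t)_{t>0}$. Put
$$\Lambda(t,x)=\int H(x,J)\,d\sigma_t(J).$$
This function is bounded, and Lipschitz in $x$ uniformly in $t$.

{\bf Convergence of $u_{\ep,i}$.} Let $\xi=\Gamma(x+\sqrt{2\ep}\,W)$ and $\gamma(s)=\xi(t-s)$. Let $z$ solve \eqref{z} with $z(0)=n_\ep(0,\gamma(0))$. Then
$$n_\ep(t,x)=\mathbb E\,z(t).$$
Indeed, let $\ep\dot U(s)=U(s)\A(\xi(s),I_\ep(t-s))$ with $U(0)=\mathrm{Id}$. By It\^o's formula $U(s)n_\ep(t-s,\xi(s))$ is a bounded martingale, while $U(s)z(t-s)$ is constant.

Let $(t_\ep,x_\ep)\to(t,x)$ with $t>0$, and regard $\ep\ln z_i(t_\ep)$ as a functional $\Phi_\ep$ of $w=\sqrt{2\ep}\,W$. These functionals are uniformly bounded. If $w_\ep\to w$ uniformly, the corresponding paths have a common modulus of continuity, and Lemma \ref{lem:path} yields
$$\Phi_\ep(w_\ep)\to u^0(\gamma(0))+\int_0^t\Lambda(s,\gamma(s))\,ds,\qquad\gamma(s)=\Gamma(x+w)(t-s).$$
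By \eqref{lap} and the properties of $\Gamma$, we have $u_{\ep,i}(t_\ep,x_\ep)\to u(t,x)$, where $u$ is given by \eqref{var} with $\Lambda(s,\gamma(s))$ in place of $H(\gamma(s),I(s))$. Hence the convergence is locally uniform and $u$ is continuous for $t>0$. Continuity at $t=0$ follows from the formula. The mass bound gives $u\le0$.

{\bf Strong convergence of $I_\ep$.} For $t>0$, the limit points of $n_\ep(t,\cdot)$ are supported in $\Omega(t)$. For almost every $t$ they are equilibria, because $e_\ep^0(t)\to0$. A Young measure is almost everywhere carried by the pointwise limit points of the sequence. So $\sigma_t$ is carried by $\E(\Omega(t))$ for almost every $t$.

Extending paths by a constant, we get $u(t',x)\ge u(t,x)+\int_t^{t'}\Lambda(s,x)\,ds$. Consequently
\begin{equation}\label{fwd}
\int_t^{t'}\Lambda(s,x)\,ds\le0\qquad\text{for all }0\le t<t',\ x\in\Omega(t).
\end{equation}
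Almost every $t$ is a Lebesgue point of $\Lambda(\cdot,x)$ for all $x$ at once, by the Lipschitz bound. At such times $\Lambda(t,\cdot)\le0$ on $\Omega(t)$. Lemma \ref{lem:ess}(ii) now shows that, almost everywhere, $\sigma_t$ is the Dirac mass at $I(t):=\I(\Omega(t))$. Thus $I_\ep\to I$ in $L^p_{\rm loc}$, and almost everywhere after a further extraction. This proves \eqref{HJ}, \eqref{var} and the statement on $n_\ep$.

{\bf Monotonicity and the constraint.} Let $\phi(t)=F(I(t))$, defined for all $t\ge0$. If $t_k\to t$ and $I(t_k)\to J$, then $J\in\E(\Omega(t))$, because $u$ is continuous. By \eqref{max},
\begin{equation}\label{usc}
\lim_k\phi(t_k)+\B(I(t),J)\le\phi(t).
\end{equation}
In particular $\phi$ is upper semicontinuous. Integrating \eqref{fwd} against $\mu_{I(t)}$ and using \eqref{mu}, we also get
\begin{equation}\label{mean}
\frac1{t'-t}\int_t^{t'}\phi(s)\,ds\ge\phi(t)\qquad\text{for all }t'>t .
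\end{equation}
Suppose that $t_1<t_2$ and $\phi(t_2)<\phi(t_1)$. Then $\phi$ attains its maximum over $[t_1,t_2]$ at some $t<t_2$, and $\phi<\phi(t)$ near $t_2$. This contradicts \eqref{mean} with $t'=t_2$. Hence $\phi$ is nondecreasing.

If the population is viable, then $I(0)\ne0$, so $\phi(t)\ge\phi(0)>0$. Since $\I(\emptyset)=0$, the set $\Omega(t)$ is never empty.
\end{proof}

\section{Asymptotic behavior in large time and stationary solutions}\label{sec:as}

\begin{proof}[Proof of Theorem \ref{thm:as}]
(i) We have just shown that $\phi=F(I)$ is nondecreasing. By \eqref{usc} and \eqref{B}, $I$ is right-continuous, and it is continuous wherever $\phi$ is.

For every $x\in\X$ we have $\int_1^tH(x,I(s))\,ds\le-u(1,x)\le C$. We integrate against $\mu_{I^*}$ and use \eqref{mu}, the monotonicity of $\phi$, and \eqref{max}. This gives
$$C\ge\int_1^t\big(F(I^*)-\phi(s)\big)ds\ge(t-1)\big(F(I^*)-\phi(t)\big)\ge(t-1)\,\B(I^*,I(t)).$$
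If $I^*\ne0$, both its components are positive and \eqref{B} gives the rate. If $I^*=0$, then $I\equiv0$ by \eqref{max}.

(ii) We use only the mass bound and the conditions $T_\ep\ge1$ and $\|u_{\ep,i}(0,\cdot)\|_\infty/T_\ep\to0$. Let $\sigma$ be a limit point of the measures $\frac1{T_\ep}\int_0^{T_\ep}\delta_{I_\ep(t)}\,dt$. By Proposition \ref{prop:slow} it is carried by $\E(\X)$.

Take a ball $B_\delta(x)\subset X$, and let $\zeta\ge0$ be its principal Dirichlet eigenfunction. The bounded vector $Z(t)=\int_{B_\delta(x)}\zeta\,n_\ep(t,\cdot)$ satisfies, componentwise,
$$\ep\dot Z\ge\big(\A(x,I_\ep(t))-C\delta-C\ep^2\delta^{-2}\big)Z .$$
We apply the comparison principle for cooperative systems, and Lemma \ref{lem:path} with $\gamma\equiv x$. The result is
$$\frac1{T_\ep}\int_0^{T_\ep}H(x,I_\ep(t))\,dt\le C\delta+o(1).$$
Letting $\delta\to0$ gives $\int H(x,J)\,d\sigma(J)\le0$ on $X$, and hence on $\X$. By Lemma \ref{lem:ess}(ii), $\sigma=\delta_{I^*}$.

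(iii) Stationary solutions satisfy the mass bound. We apply the proof of (ii) with $T_\ep$ so large that $\|u_{\ep,i}\|_\infty/T_\ep\to0$.
\end{proof}

\section{Uniqueness of the limit and a counterexample}\label{sec:ex}

For a viable population, the points of $\Omega(t)$ are the endpoints of the paths that maximize the functional in \eqref{var} with free endpoint. We use the following observation. Let a functional $\mathcal J$ on a convex set of paths be strongly concave for the uniform norm, with maximizer $\gamma$. Let $\tilde\gamma$ maximize $\mathcal J+\mathcal P$, where $\mathcal P$ is $\lambda$-Lipschitz. Then
\begin{equation}\label{stab}
c\|\gamma-\tilde\gamma\|_\infty^2\le\mathcal J(\gamma)-\mathcal J(\tilde\gamma)\le\lambda\|\gamma-\tilde\gamma\|_\infty .
\end{equation}
This gives an analogue of the uniqueness results of \cite{MR,LLP}.

\begin{proposition}\label{prop:uniq}
In Theorem \ref{thm:main}, suppose that the population is viable, that $u^0$ is strongly concave, and that $H(\cdot,J)$ is concave for all $J$. Then the limit $(u,I)$ does not depend on the subsequence.
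\end{proposition}

\begin{proof}
Consider two limits, on an interval $[0,T]$. The functionals in \eqref{var} are strongly concave, since $\|\gamma\|_\infty^2\le C_T(|\gamma(0)|^2+\int|\dot\gamma|^2)$. So the zero sets are single points $x(t)$ and $\tilde x(t)$, and \eqref{stab} gives $|x(t)-\tilde x(t)|\le C\int_0^t|I-\tilde I|$.

When $\I(\{x\})\neq0$, it is the unique positive solution of $\A(x,I)I=0$. The Jacobian $\A-\mathrm{diag}(g_i'(I_i)I_i)$ of this equation is negative definite for the scalar product with weights $\nu_i$. By the implicit function theorem, $x\mapsto\I(\{x\})$ is Lipschitz on the compact set where $F(\I(\{x\}))\ge F(I(0))$. This set contains $x(t)$ and $\tilde x(t)$. Gronwall's lemma gives $I=\tilde I$.
\end{proof}

In general uniqueness fails. The example below has two peaks of equal height, and each of them, if it dominates, creates an environment in which the other cannot overtake it.

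\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
{\bf The coefficients.} Take $d=2$, $\nu_i=1$ and $g_i(I)=I$. Let $U_1,U_2\subset X$ be disjoint closed discs. In each of them let $y$ denote the position relative to the center. Choose smooth functions $\rho,s,u^0$ on $\X$, with $u^0<0$ outside the discs, such that
$$\rho=1+y_1+y_2,\quad u^0=-\tfrac12y_1^2-\tfrac14y_2^2\quad\text{on }U_1\cup U_2,\qquad
s=\begin{cases}0&\text{on }U_1,\\ 2y_1-y_2-\frac{19}{20}y_1^2&\text{on }U_2.\end{cases}$$
Let $h(v)=\sqrt{1+v^2/4}-1$ and $r_{1,2}=\rho-h(s)\mp s/2$. With $D=I_2-I_1$ we have
$$H(x,I)=\rho(x)+k(s(x),D)+h(D)-\tfrac12(I_1+I_2),$$
where
$$k(s,D)=h(s-D)-h(s)-h(D)=-\tfrac14sD\,\big(1+O(s^2+D^2)\big),\qquad|\partial_sk|\le C|D| .$$
At both centers $H(\cdot,0)=1$. On the support of a nonzero equilibrium we have $q-1/q=s-D$, and $I_2/I_1$ is an average of $q$. Therefore
\begin{equation}\label{D}
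D\,(1+1/I_1+1/I_2)\ \text{ lies between the extreme values of $s$ on the support.}
\end{equation}
For small $t$, the strongly concave functional $\mathcal J_t(\gamma)=u^0(\gamma(0))+\int_0^t(\rho(\gamma)-|\dot\gamma|^2/4)\,d\tau$ is maximized, among paths in either disc, by
$$\gamma^t(\tau)=t\,(1,2)+\big(t^2-(t-\tau)^2\big)(1,1).$$
In $U_2$ this path satisfies
\begin{equation}\label{s}
s(\gamma^t(\tau))=\frac{t^2}{20}-(t-\tau)^2+O(t^3).
\end{equation}

We now subtract from $u^0$ a small number $\eta>0$ times a nonnegative cutoff, equal to $1$ on one disc and to $0$ on the other. We use the result as $u_{\ep,i}(0,\cdot)$ for $i=1,2$. Let $(u,I)$ be any limit given by Theorem \ref{thm:main}. Below, $t\le t_0$ with $t_0$ small, and neither $t_0$ nor the constants depend on $\eta$.

An optimal path ending in $\Omega(t)$ satisfies $-u^0(\gamma(0))+\frac14\int|\dot\gamma|^2\le Ct$, so it stays in one disc. Let $m_j(t)$ be the maximum of $\mathcal J_t(\gamma)+\int_0^tk(s(\gamma),D)\,d\tau$ over paths in $U_j$. The functions $m_j$ are continuous and vanish at $t=0$.

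{\bf Lowering $U_2$.} As long as $m_1>m_2-\eta$, we have $\Omega(t)\subset U_1$. Then $D=0$ by \eqref{D}, and so $m_1=m_2$. By continuity, $D=0$ on $[0,t_0]$.

{\bf Lowering $U_1$.} As long as $m_2>m_1-\eta$, we have $\Omega(t)\subset U_2$. By \eqref{stab}, $\Omega(t)$ lies within distance $C\int_0^t|D|$ of $\gamma^t(t)$. Hence $s=t^2/20+O(t^3+\int_0^t|D|)$ on $\Omega(t)$. From \eqref{D} and Gronwall's lemma we get $D=O(t^2)$. Since $H$ vanishes somewhere on $\Omega(t)$, it follows that $I_i=1+O(t)$. Then \eqref{D} gives
$$D(t)=\frac{t^2}{60}+O(t^3).$$
Testing $m_2$ with $\gamma^t$ and using \eqref{s}, we find
$$m_2(t)-m_1(t)\ge-\frac1{240}\int_0^t\Big(\frac{t^2}{20}-(t-\tau)^2\Big)\tau^2\,d\tau+O(t^6)=\frac{t^5}{14400}+O(t^6)\ge0 .$$
So this regime persists up to $t_0$, and $D(t)\ge t^2/100$ on $[0,t_0]$.

{\bf Conclusion.} Take $\eta=1/j$, and lower $U_2$ for even $j$ and $U_1$ for odd $j$. Choose $\ep_j\downarrow0$ so small that $\int_0^{t_0}(I_{\ep_j,2}-I_{\ep_j,1})\,dt$ has modulus at most $1/j$ for even $j$ and is at least $t_0^3/400$ for odd $j$. These initial data satisfy \eqref{as:in} with limit $u^0$. Theorem \ref{thm:main}, applied to the even and to the odd indices, gives two solutions of \eqref{HJ} with different $I$. Since $u$ determines $I$, the two functions $u$ differ as well.
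\end{proof}

\section{General growth rates and the case with several patches}\label{sec:ext}

We reduce both remaining examples to ordinary differential equations. Let $\psi=1$, let the number of patches be arbitrary, and let the $R_i$ be smooth with $\partial_IR_i\le-1/C$. Suppose that $\A(x,I)=\A_k(I)$ on each of finitely many disjoint balls $B_{2\ell}(x_k)\Subset X$. Any prescribed growth rates $R_i^k$ on these balls can be extended to $\X$ by a partition of unity. Consider the system
\begin{equation}\label{ode}
(z^k)'=\A_k(Z)z^k,\qquad Z=\sum_kz^k .
\end{equation}

\begin{lemma}\label{lem:ode}
Let $z_\ep$ be positive solutions of \eqref{ode} with bounded initial values such that $\ep\ln z^k_{\ep,i}(0)\to0$. The initial data
$$n_\ep(0,x)=\sum_kz_\ep^k(0)\,(\pi\ep)^{-d/2}e^{-|x-x_k|^2/\ep}$$
satisfy \eqref{as:in}, and $\sup_{t\le t_0}|I_\ep(t)-Z_\ep(t/\ep)|\to0$ for some $t_0\in(0,1]$.
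\end{lemma}

\begin{proof}
The first assertion is clear, and the masses remain bounded as in Section \ref{sec:reg}. Take a smooth function $\phi$ with $0\le\phi\le\frac12\min_k|x-x_k|^2$ that equals a constant $c>0$ outside $\bigcup_kB_\ell(x_k)$. The quantity $Y=\int e^{\phi/\ep}\sum_in_{\ep,i}\,dx$ satisfies $Y(0)\le C$ and $\ep\dot Y\le CY$. So the mass outside $\bigcup_kB_\ell(x_k)$ is at most $Ce^{(Ct-c)/\ep}$.

Let $\zeta_k$ be a cutoff supported in $B_{2\ell}(x_k)$ and equal to $1$ on $B_\ell(x_k)$. In the time $t/\ep$, the vectors $\int\zeta_kn_\ep\,dx$ solve \eqref{ode}, with the initial values $z^k_\ep(0)$, up to errors of size $Ce^{(Ct-c)/\ep}$. Gronwall's lemma bounds their distance to $z_\ep^k(t/\ep)$ by $Ce^{(C't-c)/\ep}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
We construct four types that replace one another cyclically. Their indices are taken modulo $4$, and $\nu_1=\nu_2=1$.

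{\bf The coefficients.} Let $c_{jk}=0,-1,-2,3$ when $k-j\equiv0,1,2,3$ respectively. Fix $\xi_1<\xi_2<\xi_4<\xi_3$ close to $1$, and then take $\delta>0$ small. Set
$$R_1^j(I)=1-\xi_j^{-3}I\,(1-\delta h_j(I)),\qquad R_2^j(I)=1-\xi_j^3I,$$
where
$$h_j(\xi_k)=c_{jk}\Big(b_{jk}+\frac1{b_{jk}+\delta c_{jk}}\Big),\qquad b_{jk}=\xi_j^3/\xi_k .$$
Between consecutive nodes we interpolate these values by smooth convex combinations, with weights independent of $j$ and $\delta$. Outside $[\xi_1,\xi_3]$ we take $h_j$ constant. For small $\delta$ the required bounds on $\partial_IR_i^j$ hold.

Put $I^k=(\xi_k,1/\xi_k)$. The positive vector $(b_{jk}+\delta c_{jk},1)$ is an eigenvector of $\A_j(I^k)$ with eigenvalue $\delta c_{jk}$, which is thus the largest eigenvalue. In particular $I^k$ is the equilibrium of type $k$ alone. It attracts all nonzero solutions in which only this type is present, since that system is cooperative, irreducible and strictly sublinear.

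{\bf Two consecutive types do not coexist.} The value $h_j(\xi_k)$ is close to $2c_{jk}$. Hence $h_{k+1}-h_k\ge1$ on the segment joining $\xi_k$ and $\xi_{k+1}$. At the endpoints this follows from $3>0$ and $0>-1$. The only interior nodes are $\xi_4$ for $k=2$ and $\xi_2$ for $k=4$, and there it follows from $-1>-2$.

Suppose that types $k$ and $k+1$ alone coexist at an equilibrium with $Z=I$. Then $I_1I_2(1-\delta h_j(I_1))=1$ for $j=k,k+1$, so $h_k(I_1)=h_{k+1}(I_1)$. Also $z^j_1/z^j_2=\xi_j^3I_2$, so $I_1/I_2^2=I_1^3(1+O(\delta))$ lies between $\xi_k^3$ and $\xi_{k+1}^3$. Thus $I_1$ is within $O(\delta)$ of the segment, which is impossible for small $\delta$.

The system for these two types preserves the competitive order, strongly so when both types are present. The origin is repelling, and each type alone has a globally attracting equilibrium. For such a system without a coexistence equilibrium, \cite[Theorem B]{HSW} states that every nonzero orbit converges to one of the two single-type equilibria.

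{\bf The cycle.} Let $z_\ep$ solve \eqref{ode} with $z_\ep^j(0)=e^{v_j(0)/\ep}(1,1)$, where $v(0)=(0,-3\delta,-\delta,0)$. The total mass and the ratios $q_j=z^j_2/z^j_1$ stay in compact subsets of $(0,\infty)$. The functions $\ep\ln z^j_{\ep,1}(t/\ep)$ have the bounded derivatives $R_1^j(Z_1)-1+q_j$. Along a subsequence they converge to Lipschitz functions $v_j$ with $\max_jv_j=0$.

Consider a compact time interval on which only $v_k$ and $v_{k+1}$ can vanish. On any subinterval, the limit points of the occupation measures of $(z_1^j,q_j)_j$ are invariant probability measures carried by the set where the other two types are absent. By the previous step and the Poincar\'e recurrence theorem, they are carried by the two equilibria. Hence any Young measure of $Z_\ep(t/\ep)$ has the form $\lambda(t)\delta_{I^k}+(1-\lambda(t))\delta_{I^{k+1}}$ there, and
$$\dot v_j=\delta\big(\lambda c_{jk}+(1-\lambda)c_{j,k+1}\big).$$
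In particular $\dot v_{k+1}-\dot v_k\ge\delta$. Moreover $\lambda=0$ wherever $v_k<0$.

We apply this with $k=4$ near $t=0$. The function $v_4$ becomes negative at once. Then $\dot v_j=\delta c_{j1}$ until $v_2$ vanishes, which happens at $t=1$. At that time $v(1)=(0,0,-3\delta,-\delta)$ is the cyclic shift of $v(0)$. By induction, $Z_\ep(t/\ep)$ converges in $L^1_{\rm loc}$ to the $4$-periodic function $\Pi$ that equals $I^k$ on $(k-1,k)$. The limit is unique, so the whole family converges.

Finally, choose $L_\ep\to\infty$ so slowly that $Z_{\ep L_\ep}(t/\ep)-\Pi(L_\ep t)\to0$ in $L^1(0,1)$. Lemma \ref{lem:ode} applies to the solutions $z_{\ep L_\ep}$ and gives $I_\ep(t)-\Pi(L_\ep t)\to0$ in $L^1(0,t_0)$. Since $\Pi$ is periodic and not constant, no subsequence of $I_\ep$ converges almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(iii)]
Indices are now taken modulo $3$. Individuals move from patch $i-1$ to patch $i$ at rate $1$, so that $(\A n)_i=(R_i-1)n_i+n_{i-1}$. For $b\in(0,1)$ let $\chi=(3,b,1)$ and $\chi_i^k=\chi_{i+k}$. Consider three types with
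$$R_i^k(I)=1-\chi^k_{i-1}/\chi_i^k+\delta(4+b-I).$$
Then $z^k=\chi^k$ is an equilibrium of \eqref{ode}. The linearization at this point is
$$\zeta^k\longmapsto\mathcal M_k\zeta^k-\delta\,\mathrm{diag}(\chi^k)\sum_l\zeta^l,\qquad(\mathcal M_k\zeta)_i=\zeta_{i-1}-\frac{\chi^k_{i-1}}{\chi^k_i}\zeta_i .$$
The matrix $\mathcal M_k$ has the simple eigenvalue $0$, with right eigenvector $\chi^k$ and left eigenvector $(1/\chi^k_{i-1})_i$. Its other eigenvalues have negative real part.

For small $\delta$, the linearization thus has six stable eigenvalues. To first order, the other three are $-\delta$ times the eigenvalues of the circulant matrix $\big(\sum_ip_{i+k}\chi_{i+l}\big)_{k,l}$, where $p$ is the probability vector proportional to $(\chi_i/\chi_{i-1})_i=(3,b/3,1/b)$. With $\omega$ a primitive cube root of unity, these eigenvalues are $4+b$, $\kappa$ and $\bar\kappa$, where
$$\kappa=\Big(\sum_j\chi_j\omega^j\Big)\Big(\sum_jp_j\omega^{-j}\Big)\ne0,\qquad
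\operatorname{Re}\kappa=\frac12\Big(3\sum_jp_j\chi_j-4-b\Big)=\frac{2b^3-13b^2+42b-3}{2(b^2+9b+3)} .$$
The cubic has positive derivative and a root $b_0\in(0,1)$. At $b_0$ the three eigenvalues are distinct. Hence the three small eigenvalues of the linearization, divided by $\delta$, are analytic in $(b,\delta)$ near $(b_0,0)$.

Fix a small $\delta$. At some $b$ near $b_0$, a simple pair of nonzero eigenvalues crosses the imaginary axis transversally, while all other eigenvalues have negative real part. By the Hopf bifurcation theorem \cite{MM}, for some $b$ the system \eqref{ode} has a nonconstant positive periodic solution $z$. Its sum $Z$ is not constant. Otherwise each $z^k$ would be a positive periodic solution of an autonomous, linear, cooperative and irreducible system, and would be constant.

Lemma \ref{lem:ode} gives solutions with $I_\ep(t)-Z(t/\ep)\to0$ uniformly on $[0,t_0]$. No subsequence of $I_\ep$ converges almost everywhere.
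\end{proof}

\begin{thebibliography}{99}
\bibitem{BMP} G. Barles, S. Mirrahimi, B. Perthame, Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result, \emph{Methods Appl. Anal.} 16 (2009).
\bibitem{CL} V. Calvez, K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation, arXiv:1809.05317.
\bibitem{CH} N. Champagnat, B. Henry, A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources, \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{CJ} N. Champagnat, P.-E. Jabin, The evolutionary limit for models of populations interacting competitively via several resources, \emph{J. Differential Equations} 251 (2011).
\bibitem{CSSW} S. Chen, J. Shi, Z. Shuai, Y. Wu, Global dynamics of a Lotka-Volterra competition patch model, arXiv:2101.02265.
\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame, The dynamics of adaptation: an illuminating example and a Hamilton-Jacobi approach, \emph{Theor. Popul. Biol.} 67 (2005).
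\bibitem{HLR} F. Hamel, F. Lavigne, L. Roques, Adaptation in a heterogeneous environment. I: Persistence versus extinction, arXiv:2005.09869.
\bibitem{HN} X. He, W.-M. Ni, Global dynamics of the Lotka-Volterra competition-diffusion system: diffusion and spatial heterogeneity I, \emph{Comm. Pure Appl. Math.} 69 (2016).
\bibitem{HSW} S.-B. Hsu, H. L. Smith, P. Waltman, Competitive exclusion and coexistence for competitive systems on ordered Banach spaces, \emph{Trans. Amer. Math. Soc.} 348 (1996).
\bibitem{LLP} K.-Y. Lam, Y. Lou, B. Perthame, A Hamilton-Jacobi approach to evolution of dispersal, arXiv:2205.05534.
\bibitem{LM} A. L\'eculier, S. Mirrahimi, Adaptation to a heterogeneous patchy environment with nonlocal dispersion, arXiv:2103.09634.
\bibitem{LS} P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984).
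\bibitem{MM} J. E. Marsden, M. McCracken, \emph{The Hopf Bifurcation and Its Applications}, Springer, 1976.
\bibitem{M13} S. Mirrahimi, Adaptation and migration of a population between patches, \emph{Discrete Contin. Dyn. Syst. Ser. B} 18 (2013); arXiv:1204.0801.
\bibitem{M17} S. Mirrahimi, A Hamilton-Jacobi approach to characterize the evolutionary equilibria in heterogeneous environments, \emph{Math. Models Methods Appl. Sci.} 27 (2017).
\bibitem{MR} S. Mirrahimi, J.-M. Roquejoffre, A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach, arXiv:1505.05994.
\bibitem{PB} B. Perthame, G. Barles, Dirac concentrations in Lotka-Volterra parabolic PDEs, \emph{Indiana Univ. Math. J.} 57 (2008).
\bibitem{T} H. Tanaka, Stochastic differential equations with reflecting boundary condition in convex regions, \emph{Hiroshima Math. J.} 9 (1979).
\bibitem{V} S. R. S. Varadhan, Asymptotic probabilities and differential equations, \emph{Comm. Pure Appl. Math.} 19 (1966).
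\end{thebibliography}

\end{document}
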